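\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,booktabs,enumitem,microtype}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=1pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eq}{\approx}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\fl}{^{\flat}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{A Short Proof of the Finite Basis Classification of Four-Element Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang, Wang, Yin and Wu proved that 2284 of the 2341 four-element
semirings are finitely based and that 57 are not. We give a much
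shorter proof. Like theirs, it imports the known classification for
four additive semilattices. The other 1692 semirings are treated
structurally, without a catalogue. When addition is not idempotent,
the semiring is finitely based unless its additive idempotents form
$S_7$. On the fifth semilattice, a hand calculation finds 26
exceptions, and one family of identities shows that all of them are
nonfinitely based.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{semiring} here has a commutative associative addition and an
associative multiplication distributing over it on both sides. No
constants are named. It is an \emph{ai-semiring} if $x+x\eq x$, and it
is \emph{finitely based} (FB, as opposed to NFB) if finitely many of
its identities imply the rest. The smallest NFB example is the
three-element ai-semiring $S_7$ \cite{JRZ}. We reprove the main
theorem of \cite{WWYW}.

\begin{theorem}[Four-element classification]\label{thm:main}
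Up to isomorphism, the semirings of order four are distributed as follows.
\[
\begin{array}{lrrr}
\toprule\text{Addition}&\mathrm{FB}&\mathrm{NFB}&\text{Total}\\\midrule
\text{Idempotent}&821&45&866\\
\text{Nonidempotent}&1463&12&1475\\\midrule
\text{Total}&2284&57&2341\\\bottomrule
\end{array}
\]
Each FB type has a basis specified by finite bounds on variables,
words and coefficients.
\end{theorem}

Four of the five four-element semilattices were settled in
\cite{I,II,III,IV}, and both proofs use these results. For the
remaining semirings, \cite{WWYW} constructs normal forms for dozens of
families and assigns each row of a 2341-row catalogue to a family or a
transfer argument. We replace that part by the following statement.

\begin{theorem}\label{thm:structure}
Let $A$ be a semiring of order four.
\begin{enumerate}[label=(\roman*)]
\item If addition is not idempotent, then $A$ is NFB exactly when its
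additive idempotents form a copy of $S_7$. There are $12$ such types.
\item Exactly $26$ NFB types have the additive order $a<\top$, $c<b<\top$.
\end{enumerate}
\end{theorem}

The main saving is that we never look for a particular basis. When
multiplication satisfies $xyzt\eq xzyt$, all identities with boundedly
many distinct words follow from finitely many identities. It is then
enough to break an arbitrary identity into such steps, and this can be
done for whole classes of semirings at once. The price is that we do not
recover the short individual bases found in \cite{WWYW}.

Several ingredients have earlier sources, although we prove them here.
The retraction $12x$, variable compression (Lemma~\ref{lem:compress})
and the threshold argument in Proposition~\ref{prop:threshold} come
from \cite{WWYW}. So do the devices of squaring one letter at a time,
following first occurrences, and shortening walks in a graph.
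Lemma~\ref{lem:tame} extends \cite[Lemma 3.1]{Five}, and
Lemma~\ref{lem:rect} is related to \cite[Theorem 4.2]{Five}. Every
finite ai-semiring whose variety contains $S_7$ is now known to be NFB
\cite{WYW,YS}. We prove the special case that we need by the
private-point argument of \cite{WYW}, with an explicit set system in
place of their random one. Ma and Yue \cite[Lemma 10.2]{MY} deduced
from the classification that $S_7$ lies in the variety of every NFB
ai-semiring of order four.

Sections~\ref{sec:prelim} and~\ref{sec:tools} contain the general
tools. Sections~\ref{sec:nonidem} and~\ref{sec:fifth} give the positive
cases, Section~\ref{sec:neg} gives the negative cases, and
Section~\ref{sec:end} adds up the counts.

\section{Preliminaries and known finite-basis results}\label{sec:prelim}
\subsection{Known results}
We import the following facts. The first three are also imported in \cite{WWYW}.
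\begin{enumerate}[label=(K\arabic*)]
\item Semigroups of order at most four \cite{Edmunds} and finite
rings \cite{Kruse} are FB.
\item Every ai-semiring of order at most three other than $S_7$ is FB
\cite{SR,Three}. So is every ai-semiring satisfying $x^3\eq x$ \cite{RZW}.
\item The four semilattices other than the one in
Theorem~\ref{thm:structure}(ii) carry $58$, $93$, $112$ and $386$
ai-semirings. Of these, respectively $9$, $1$, $6$ and $3$ are NFB
\cite{I,II,III,IV}.
\item There are $2341$ semirings of order four, of which $866$ are
ai-semirings \cite[Tables 1 and 3]{EMR}.
\end{enumerate}

We also use the tables in orders two and three \cite{SR,Three}. The
ai-semirings on $0<1$ are $D_2,M_2,L_2,R_2,N_2,T_2$, with respective
products $\min$, $\max$, $x$, $y$, $0$, $1$. A \emph{band} satisfies
$x^2\eq x$. An \emph{inflation} of a subsemigroup is a semigroup with a
retraction $\pi$ onto it such that $xy=\pi(x)\pi(y)$.

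A three-element ai-semiring is multiplicatively an inflation of a band,
or one of $G,N,P,P\op,M$. These five live on $\{e,s,o\}$ and have zero
$o$. Their nonzero products are
\[
G:\ ee=ss=e,\ es=se=s;\quad N:\ ee=s;\quad
P:\ ee=e,\ es=s;\quad M:\ ee=e,\ es=se=s.
\]
Their possible additions are the flat one, $e+s=o$, and, except for
$G$, the chains $e<s<o$ and $o<s<e$. We mark these by $\flat$,
$\uparrow$ and $\downarrow$. Thus $S_7=M\fl$. Statements about $P$
include their duals for $P\op$.

A semigroup is \emph{medial} if it satisfies $xyzt\eq xzyt$. Up to
duality, the only nonmedial semigroup of order at most three is
$L=\{l,e,h\}$, with identity $e$ and left zeros $l,h$. As an
ai-semiring it is the chain $l<e<h$. A noncommutative three-element
semigroup with zero is, up to duality, $P$ or a right-zero band with a
zero adjoined. Both have a left identity that is not a right identity.

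\subsection{Conventions}
Throughout, $|A|\le4$, and other letter names are local to their proofs.
A \emph{polynomial} is a nonempty sum of words, counted with
multiplicity. A word is \emph{nonlinear} if its length is at least two.
It is \emph{inside} $W$ if its set of letters $\supp u$ is contained
in $W$. Empty parts of a displayed sum are omitted.

Fix a large integer $\nu$. Write $p\equiv q$, and call $p\eq q$
\emph{derivable}, if it follows from the identities of $A$ in at most
$\nu$ letters. \emph{Bounded} means bounded by an absolute constant,
and $\nu$ is chosen after these constants. If every identity of $A$ is
derivable, then $A$ is FB (see Section~\ref{sec:end}). By (K1),
identities between words are derivable. If a term $\pi$ is a retraction
of $A$ onto an FB subsemiring $B$, then $\pi p\equiv\pi q$ for every
identity $p\eq q$ of $B$: apply $\pi$ to a deduction from a basis of $B$.

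Put $\omega x=12x$ and $\rho x=13x$. Additive indices are at most four
and additive periods divide $12$, so both maps are idempotent
endomorphisms. The image $E$ of $\omega$ is the set of additive
idempotents. The image $R$ of $\rho$ is the union of the additive
subgroups. Both are multiplicative ideals. For $I=E$ or $I=R$, the
semigroup $(A,\cdot)$ embeds in the product of $I$ and the Rees
quotient $A/I$. If $|I|\ge2$, this quotient has a zero and at most three
elements. Hence
\begin{equation}\label{eq:medial}
\text{if $|I|\ge2$, then $A$ is medial unless $(I,\cdot)$ is $L$ or $L\op$.}
\end{equation}

We say that $a$ \emph{absorbs} $b$ if $a+b=a$. For polynomials this
refers to an identity of $A$. Write $a\sqsubseteq a'$ if
$a'\in\{a\}\cup(a+A)$. Polynomials are monotone for this quasi-order,
and $a'$ absorbs whatever $a$ absorbs. On $E$ it is the additive order
$\le$. We shall often prove the following property:
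\begin{equation}\tag{A}\label{A}
\text{every identity $p+\omega w\eq p$ of $A$, with $w$ a word, is derivable.}
\end{equation}
An ai-semiring with \eqref{A} is FB, because $p\eq q$ gives
$p\equiv p+q\equiv q$.

Over a fixed finite alphabet there are finitely many words modulo
$\equiv$. So we may \emph{saturate} $p$ by adding every $\omega w$ with
$p\equiv p+\omega w$. Under \eqref{A}, the two sides of an identity
receive the same added sum, which we always call $Z$.

\section{Structural finite basis constructions}\label{sec:tools}
\subsection{Compression and bounded witnesses}
\begin{lemma}[Compression]\label{lem:compress}
If $A$ is medial, every identity of $A$ involving a bounded number $k$
of distinct words is derivable.
\end{lemma}
\begin{proof}
Set aside the at most $2k$ letters that begin or end one of the words.
Collect the occurrences of each other letter, and reduce its exponents
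below $16$ by $x^{16}\eq x^4$. Letters $x_1,\dots,x_m$ with the same
vector of exponents can be arranged to occur only in powers of the
block $x_1\cdots x_m$. If $m>4$, replace the block by $y_1y_2y_3y_4$.
The new identity is valid, since $A\supseteq A^2\supseteq\cdots$ gives
$A^4=A^m$. The old identity is a substitution instance of it. In the
end at most $2k+4\cdot16^k$ letters remain.
\end{proof}

In medial semirings we use this lemma without further mention.

Call a multiple $v$ of a word \emph{tame} if there is a bounded set
$\Phi$ of assignments such that every assignment $\varphi$ has some
$\varphi_0\in\Phi$ with $\varphi_0\sqsubseteq\varphi$ letterwise and
$\varphi_0(v)=\varphi(v)$. If $A$ has a $\sqsubseteq$-least element,
then $v$ is tame in each of the following situations.
\begin{enumerate}[label=(T\arabic*)]
\item It has boundedly many letters.
\item Whenever its value differs from its value at the least
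assignment, all its letters outside a fixed bounded set can be lowered
to one fixed element without changing its value.
\end{enumerate}
In both, give the least value to the letters not in $v$.

\begin{lemma}\label{lem:tame}
If $p$ absorbs a tame $v$, then so does a bounded subsum of $p$.
\end{lemma}
\begin{proof}
Any sum in $A$ equals a subsum with at most four terms: delete the
terms between two equal partial sums. For each $\varphi_0\in\Phi$ choose
such a subsum of $p$, and let $p_0$ be their union. Then
$\varphi(p_0)\sqsupseteq\varphi_0(p_0)\sqsupseteq\varphi_0(p)$, and the
last element absorbs $\varphi_0(v)=\varphi(v)$.
\end{proof}

\subsection{Inflations of bands}
\begin{lemma}\label{lem:band}
If $A$ is medial and satisfies
\[
x^2y\eq xy\eq xy^2,\qquad xy+xy\eq xy,\qquad xy+zt\eq xy+zt+xyzt,
\]
then it has property \eqref{A}.
\end{lemma}
\begin{proof}
A nonlinear word is determined by its first letter, support and last
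letter. Let $p=\ell+r$ be saturated and absorb $\omega w$, where $\ell$
is a sum of letters and $r$ is the set of nonlinear summands. Then $r$
is closed under products. Put $W=\supp w$. Let $U$ be the product of
all words of $r$, and $c$ the product of those inside $W$, when such
words exist.

The \emph{kind} of a letter records whether it lies in $W$, occurs in
$\ell$, occurs in $r$, begins a word of $r$, and ends a word of $r$.
Fix $y_0\in W$. Choose a bounded set $Y$ containing $y_0$, the two ends
of $w$, and five letters of each kind (all of them, if there are
fewer). Define a substitution $\sigma$ as follows. If $U$ exists, send
the letters outside $W$ to $U$. If $c$ exists, send $W\setminus Y$ to
$c$. Fix the remaining letters of $Y$. Send every other letter to a
representative of its kind, chosen in $Y$.

The word $w'=\sigma(w)$ has the same ends as $w$, contains $y_0$ and is
inside $W$. It does not depend on the representatives. For $u\in r$,
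there are three possibilities for $\sigma(u)$. It may be $u$ itself,
inside $Y$. It may have the support of $U$, and begin and end like
words of $r$. Or it may have the support of $c$, and begin and end like
words of $r$ inside $W$. In each case it belongs to $r$. Its ends lie
in $Y$ or are ends of $c$ or $U$. So all these words, with $c$ and $U$,
form a bounded subset $r_0$ of $r$.

Let $\ell_0$ be the part of $\ell$ inside $Y$, and fix $\varphi$. Among
five elements of $A$ there is one, $y$, such that their sum absorbs
$\omega y$, because two partial sums agree. Choose the representatives
of the kinds occurring in $\ell$ accordingly. Then
$\varphi(\sigma p)\sqsubseteq\varphi(\ell_0+r_0)$. Since $\sigma p$
absorbs $\omega w'$, so does $\ell_0+r_0$. Hence $\omega w'$ occurs in
$p$. If $w$ is a letter, then $w'=w$. Otherwise $w$ is the product of
the words $w'\in r$ as $y_0$ runs through $W$.
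\end{proof}

\subsection{Flat retracts}
\begin{lemma}\label{lem:avoid}
Let $B\not\cong S_7$ be a three-element ai-semiring that is not a
chain, and let $g$ be minimal in $B$. If a polynomial $r$ never takes
the value $g$, then $B\models r\eq r+v$, where $v$ is an instance of a
term $xy$ or $x^4$ that never takes the value $g$.
\end{lemma}
\begin{proof}
The constant assignment $g$ shows that $g^2\ne g$ and that $r$ has a
nonlinear summand. If $g\notin B^2$, take that summand for $v$.
Otherwise $B$ is $G\fl$, $N\fl$ or $P\fl$, and $g=s$. All values of $r$
are then multiplicatively idempotent, so $v=r^4$ works.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $A=B\cup\{d\}$ be an inflation of $B\in\{G\fl,N\fl,P\fl\}$ by a
term retraction $\pi$ of semirings with $\pi(d)=o$. Suppose that $d$
absorbs exactly one element $g$ of $B$. Then $A$ is FB.
\end{lemma}
\begin{proof}
The element $g$ is minimal, and $x+x$ equals $x$ or $\pi x$
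identically. If $x$ occurs in $u$, then $x+\pi u\eq\pi x+\pi u$. So
every polynomial reduces to $\ell+r$, where $r\equiv\pi r$ and $\ell$
is a sum of distinct letters not occurring in $r$. If $r$ is present
and never takes the value $g$, then Lemma~\ref{lem:avoid} and
$x+v\eq\pi x+v$ move all of $\ell$ into $r$.

After this reduction, $\ell$ consists of the letters $x$ of the
polynomial $p$ for which $\varphi(x)=\varphi(p)=d$ is possible. The two
sides of an identity have the same letters, since $o$ is absorbing for
both operations. So the identity reduces to $\ell+r\eq\ell+r'$. Work in
$B$ and substitute $r$, and then $r'$, for all letters of $\ell$. This
gives $r\eq r+r'\eq r'$, whence $r\equiv r'$ by (K2). It is impossible
that just one of $r,r'$ is present, because $B$ has no least element.
\end{proof}

\section{Nonidempotent addition}\label{sec:nonidem}
In this section $E\ne A$ and $E\not\cong S_7$, so $E$ is FB. We show
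that $A$ is FB.

Call $n\notin R$ \emph{stable} if it absorbs some element. It then
absorbs an idempotent strictly below $\omega n$, so $|E|\ge2$. Thus
there are four cases: $R=A$; $R\ne A$ with no stable element; and a
stable element with $|A\setminus R|$ equal to one or two.

\subsection{Unions of additive groups}
\begin{proposition}\label{prop:regular}
If $R=A$, then $A$ is FB.
\end{proposition}
\begin{proof}
If $|E|=1$, then $A$ is a ring whose zero and negation are the terms
$12x$ and $11x$, and (K1) applies. Let $|E|\ge2$ and $p\eq q$. Put
$b=\omega p\equiv\omega q$. Modulo $\equiv$, the sums $b+\sum k_uu$,
over words with $u\le b$ in $E$, form an abelian group containing $p$
and $q$. It suffices to derive each valid \emph{relation}
$b+\sum k_uu\eq b$.

Substituting $\omega x$ for the letters outside a set $W$ removes the
words not inside $W$. By induction on $W$, the words of support exactly
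$W$ form a relation on their own. So assume that every $u$ has support $W$.

Two such words $u,v$ that agree in $A/E$ satisfy
$u+\omega v\eq v+\omega u$. This is derivable if $A$ is medial.
Otherwise $E$ is $L$ or $L\op$. Then either $u=v$, or $u\equiv uvu$ and
$v\equiv vuv$, and we use the valid identity
$xyx+\omega(yxy)\eq yxy+\omega(xyx)$. Hence words that agree in $A/E$
may be identified.

\step{One nontrivial additive group $H$.}
Its order is two or three. Let $f$ be its identity element. If
$H^2\not\subseteq E$, then $H$ is a field and $A/E\cong(H,\cdot)$.
Distinct monomial functions on a finite field are linearly independent.
So $|H|$ divides every $k_u$, and the relation is trivial.

Otherwise all products lie in $E$, and a nontrivial relation reduces to
$b+x\eq b$. No assignment in $E$ can then have $x=b=f$, since we could
lift $x$ to $H\setminus\{f\}$. The constant assignment $f$ shows that
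$f^2\not\le f$. So $E$ is not a band, and $A$ is medial. If $E$ is a
chain, apply (T1) and Lemma~\ref{lem:tame}. If not, $f$ is minimal and
$b$ never takes the value $f$. Apply Lemma~\ref{lem:avoid} and
$x+v\eq\omega x+v$.

\step{Two nontrivial groups $\{0,m\}$ and $\{1,n\}$, where $0<1$.}
Here $A$ is medial. The relation $x+1=y+1$ is a congruence whose
quotient $F$ is a two-element ring. If $m+1=n$, then $A\cong E\times F$.
We may then identify words that agree in $F$ and discard those that
vanish in $F$. Linear independence finishes the proof as before. So let
$m+1=1$. Then $\{0,m,1\}$ is a multiplicative ideal.

Suppose that $mn,nm\in E$. A word can leave $E$ only when $W$ is
constantly $m$ or constantly $n$. All words of length at least three
agree in $A/E$, so at most three words $u$ remain. Extend the two
constant assignments by $0$. Keep from $b$ only the terms $\omega u$
and, for each of the two assignments, one term of value $1$ if there is
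one. By monotonicity the relation stays valid, and it is now bounded.

By duality we are left with $nm=m$. Then $1m=\omega(nm)=0$, and
$(m+1)m=1m$ gives $m^2=0$. Now $n^2m=m$ gives $n^2=n$, so $E$ is a
band. For $x\in W$, let $\varphi_x$ be $m$ at $x$, $n$ on the rest of
$W$, and $0$ elsewhere. Put $S(u)=\{x:\varphi_x(u)=m\}$. This set
determines $u$ in $A/E$. Squaring $x$ in $u$ gives a word $u^x$ with
$S(u^x)=S(u)\setminus\{x\}$. For distinct $x,y\in S(u)$ we have
$u+(u^x)^y\eq u^x+u^y$. So we may assume that the words of the relation
have coefficient one and distinct sets $S(u)$ of size at most one.

If $S(u)=\{x\}$, validity forces $\varphi_x(b)=1$. Take one term $b_0$
of $b$ with this value. Then $b_0+u\eq b_0+u^x$, so $u$ may be replaced
by $u^x$. Finally at most one word remains, and the constant
assignment $n$ excludes it.
\end{proof}

\subsection{No stable element}
\begin{proposition}\label{prop:threshold}
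If $R\ne A$ and there is no stable element, then $A$ is FB.
\end{proposition}
\begin{proof}
The retract $R$ is FB by (K2) or Proposition~\ref{prop:regular}. We
have $R+A\subseteq R$, because $r+a$ absorbs $\omega r$ for $r\in R$.
Partial sums outside $R$ cannot repeat, so every sum of four elements
lies in $R$. Thus $q\equiv\rho q$ whenever $q$ has at least four summands.

Let $A$ be medial and $p\eq q$. If both sides are shorter than this,
the identity is bounded. Otherwise both sides take values in $R$. Then
$p\equiv\rho p\equiv\rho q\equiv q$, where the outer step for a short
side is a bounded identity.

Next let $A+A\subseteq R$, with $|R|=1$ or $|A\setminus R|=1$. By (K1)
the same argument works once we derive each valid $u\eq\rho u$, for $u$
a word. If $|R|=1$, substitute $\rho y$ for $y$ in the word identity
$u\eq uy$, where $y$ is new. If $|A\setminus R|=1$, the identity is an
instance of the valid identity $xy\eq\rho(xy)$.

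If $|A\setminus R|=1$, then $A+A\subseteq R$ holds automatically. So by
\eqref{eq:medial} it remains to prove that $A$ is medial when $|A|=4$
and $R=\{o\}\ne A+A$. Addition is nilpotent, so $A\setminus(A+A)$
generates $A$ additively. One generator would make $A$ commutative. So
let the generators be $a,b$, with $ab\ne ba$ and $A+A=\{s,o\}$. If $o$
is the only multiplicative idempotent, then $A^4=\{o\}$. Assume
therefore that $a^2=a$.

Suppose $\{ab,ba\}=\{s,o\}$, say $ab=s$. Sums of three elements equal
$o$, so writing $s$ as a sum of two generators gives $as=sa$. Then
$s=as=sa=aba=o$, which is false. Hence the Rees quotient by $\{s,o\}$
is noncommutative. Up to duality and renaming, $a$ is a left identity
of $A$ but not a right identity. The monoid $Aa$ has a zero and at most
three elements, so it is commutative. Thus $xyz=(xa)(ya)z=yxz$.
\end{proof}

\subsection{One element outside the additive groups}
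Let $A=R\cup\{n\}$ with $n$ stable. A sum equals $n$ exactly when one
term is $n$ and the others are elements of $R$ absorbed by $n$. A word
equals $n$ only if all its letters do.

Call a summand $u$ of $p$ \emph{essential} if
$\varphi(u)=\varphi(p)=n$ for some $\varphi$. If $u$ is inessential,
then $p$ absorbs $\omega u$. If $n^2\ne n$, an essential summand is a
letter of coefficient one. If $n^2=n$, it is the only summand inside
its support.

Let $p\eq q$, and let $u,v$ be their summands of value $n$ under an
assignment with $p=n$. Applying $\rho$ to the letters outside $u$ changes
no summand of $p$, so $\supp v\subseteq\supp u$. By symmetry the
supports are equal. This pairs the essential summands of $p$
bijectively with those of $q$.

We first treat $R=E$. Put $\bar n=\omega n$. The elements absorbed by
$n$ are those below some $g<\bar n$. Consider the condition
\begin{equation}\label{eq:low}
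\bar ng\le g\quad\text{and}\quad g\bar n\le g.
\end{equation}
It holds if $n^2=n$, as one sees by multiplying $n+g=n$ by $n$. Under
\eqref{eq:low}, assign $n$ on $W=\supp w$ and $g$ elsewhere. Words not
inside $W$ then have values at most $g$. Hence
\begin{equation}\label{eq:two}
\begin{gathered}
\text{if $p$ absorbs $\omega w$, then $p$ has two summands inside $W$,}\\
\text{or $n^2\ne n$ and $p$ has a nonlinear summand inside $W$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:abs}
If $R=E$ and $E$ is not $G\fl$, $N\fl$ or $P\fl$, then \eqref{A} holds.
\end{lemma}
\begin{proof}
Let $p$ be saturated and absorb $\omega w$, and put $W=\supp w$. Let
$r$ be the sum of the words $v$ for which $\omega v$ is derivably
absorbed. Since $E$ is FB, it suffices to show that $w\le r$ in $E$. We
may also split $w$ into any sum of words equal to it in $E$.

\step{Case 1: $E$ is one of the chains on $N$, $P$ or $M$.}
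Here $A$ is medial and has a least element. In $N\up$, $N\dn$, $P\up$
and $M\up$, every word is a sum of words with at most two letters.
Indeed, long words are constant in $N$, while
$x_1\cdots x_ky\eq\sum x_iy$ in $P\up$ and
$x_1\cdots x_k\eq\sum_{i<j}x_ix_j$ in $M\up$. So (T1) applies.

In $P\dn$, a word vanishes unless all its letters but the last are
$e$. In $M\dn$, a word is the sum of the words obtained by squaring all
its letters but one. Each of these vanishes unless the squared letters
are $e$. Since $\omega^{-1}(e)$ has a least element, (T2) applies. Now
use Lemma~\ref{lem:tame}.

\smallskip
In the other cases $E$ is an inflation of a band.

\step{Case 2: $E$ is medial and $n^2\ne n$.}
The band $E^2$ is $E$ or has a one-sided identity, so it is closed
under addition. In it $u+v=(u+v)^2\ge uv$. Apply Lemma~\ref{lem:band}.

\step{Case 3: $E$ is a band and \eqref{eq:low} holds.}
Then $x+y$ absorbs $\omega(xy)$ in $A$. By \eqref{eq:two}, $r$ contains
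a word $c$ inside $W$. It therefore contains every summand of $pcp$.
In $E$ we have $w\eq wcw\le pcp$.

\step{Case 4: $E$ is not a band and $n^2=n$.}
By \eqref{eq:low}, $E^2=\{o,\bar n\}$, where $o=\bar ng\le g$ is a
zero. We first find a bounded subsum $p_0$ with $w\le p_0$ in $E$. If
$E$ is a chain, $w$ is tame in $E$ by (T1) or (T2). Otherwise
$E=\{o,f,\bar n\}$ with $o+f=f^2=\bar n$. If $p$ is a sum of letters,
then $w$ is one of them. If not, take one nonlinear summand and one
summand inside $W$.

Enlarge $p_0$ by two summands inside $W$, using \eqref{eq:two}. We
claim that $p_0$ absorbs $\omega w$. Only assignments with $p_0=n$ need
checking, and for them we need $\omega w\le g$. Suppose the summand of
value $n$ is not inside $W$. Putting $o$ outside $W$ in $w\le p_0$ then
gives $\omega w\le g$. Suppose it is inside $W$. Another summand inside
$W$ is at most $g$, so it has a letter whose square is $o$. Then $w$
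has at least two letters, and its value is $o$.

\step{Case 5: $E=L$, up to duality, and \eqref{eq:low} fails.}
Then $\bar n=h$ and $n^2\ne n$, so $r$ contains the nonlinear summands
of $p$. For $x\in W$, let $W_x$ be the set of letters preceding the
first $x$ in $w$. In $L$ a word takes its first value other than $e$.
So $w\le r$ holds if $r$ has a word inside $W$ and, for each $x\in W$,
a word $uxu'$ with $u$ inside $W_x$. Here $u,u'$ may be empty.

Once such a word exists and $x$ is a summand of $p$, the word $ux$ also
lies in $r$, because $x+\omega(uxu')$ absorbs $\omega(ux)$. We find the
words in the order of first occurrences. Assign $n$ to $x$, $e$ to
$W_x$ and $l$ elsewhere. Then $\omega w=h$, so $p=h$. If a summand has
value $h$, or $x$ is a repeated summand, we have the required word.

Otherwise $x$ is a summand, $g=l$, and some summand is inside $W_x$.
That summand is nonlinear or an earlier letter, so $r$ has a word $v$
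inside $W_x$. As $g=l$, the sum $x+\omega v$ absorbs $vx$, which is the
required word. Finally, assigning $e$ on $W$ and $l$ elsewhere shows
that $p$ has a summand inside $W$. By the same reasoning, so does $r$.
All identities used in this case have at most three letters.
\end{proof}

\begin{proposition}\label{prop:one}
If $A=R\cup\{n\}$ with $n$ stable, then $A$ is FB.
\end{proposition}
\begin{proof}
\emph{Suppose first that $R=E$.} If $E$ is $G\fl$, $N\fl$ or $P\fl$,
then $\bar n=o$ and \eqref{eq:low} fails. So $n^2\ne n$, and
Lemma~\ref{lem:flat} applies.

Otherwise \eqref{A} holds. Since $u+\omega u\eq\omega u$, each side of
$p\eq q$ reduces to $Z$ plus its essential summands. We must exchange
paired summands $u\ne v$, of support $W$. This arises only if $n^2=n$.
If either side is a single word, so is the other, by the constant
assignment $n$, and (K1) applies. So both sides have further summands,
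none of them inside $W$. If $E$ has a zero $o$, putting $o$ outside $W$ gives
\begin{equation}\label{eq:zero}
u+o=v+o\quad\text{under every assignment.}
\end{equation}
It suffices to derive $u+c\eq v+c$ for some part $c$ of $Z$.

If $E$ is not a band, \eqref{eq:low} shows that it is $P\dn$, $M\dn$,
or as in Case 4. So it has a zero $o$ lying below all products. By
symmetry let $u$ be nonlinear, and let $u'$ be another summand on its
side. Then $u+u'$ absorbs $c=\omega(uu')$. Since $c\ge o$,
\eqref{eq:zero} gives $u+c\eq v+c$.

If $E$ is a band, let $U$ be the product of the summands of $p$, and
put $c=\omega(uUu+vUv)$. This is absorbed as in Case 3. Where $u$ and
$v$ differ, their values lie in one rectangular component of the band
$E$. If $U$ lies there too, then $c=u+v$. Otherwise $U$ is a zero $o$ of
$E$ and $c=o$, so \eqref{eq:zero} applies. Thus $u+c\eq v+c$. If $E$ is
$L$ or $L\op$, it has no zero, and the identity holds with $xyx$,
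$yxy$, $z$ in place of $u$, $v$, $U$. So it is derivable then too.

\step{Now suppose that $R\ne E$.}
Then $E=\{0<1\}$, $|R|=3$, and $0$ is an additive identity of $A$. If
$E\ne D_2$, every word is equal in $E$ to a sum of one-letter words,
and (T1) applies. If $E=D_2$, (T2) applies with the element $n$. So
\eqref{A} holds.

Paired essential summands agree in $A$. This is clear if $n^2\ne n$.
If $n^2=n$, then $n+0=n$ forces $E=D_2$, and we put $0$ outside their
support. Hence $p\eq q$ reduces to $k+p'+Z\eq k+q'+Z$, where $k$ is the
essential part and $Z$ absorbs $\omega p'$ and $\omega q'$. As $R$ is
FB, it suffices to prove $p'+Z\eq q'+Z$ in $R$.

Where $\omega k\le Z$, cancel $k$ in an additive group. Otherwise
$Z=0$, and only $R=\{0,m,1\}$ with $2m=0$ needs attention. Changing
every assigned $1$ to $0$ leaves $p'$, $q'$ and $Z$ unchanged. It makes
$\omega k=0$, so we can cancel again.
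\end{proof}

\subsection{Two elements outside the additive groups}
\begin{proposition}\label{prop:twoout}
If $|A\setminus R|=2$ and there is a stable element $n$, then $A$ is FB.
\end{proposition}
\begin{proof}
Here $A=\{0,1,n,m\}$ is medial, $R=E=\{0<1\}$, $\omega n=1$ and
$n+0=n$. Call a value $a$ \emph{on} if $\omega a=1$, and \emph{off}
otherwise. The two fibres of $\omega$ are nilpotent additive
semigroups. Either the sum of any two elements of one fibre lies in
$E$, or the upper fibre is cyclic of order three. In the cyclic case
$0$ is an additive identity, and we may take $m=2n$. In both cases $1$
absorbs everything, and three terms that are on add up to $1$. In a sum
of at least two terms, we may add $0$, and we may replace a term that
is off by $0$.

\step{Case 1: $E=D_2$.}
A word is on exactly when all its letters are on, and $0$ is a
multiplicative zero. Let $p_W$ be the part of $p$ with support exactly
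$W$. Three of its summands absorb any fourth, so we keep at most three.
Given $p\eq q$, take $W$ minimal with $p_W\ne q_W$. Let $r$ be the
common part with supports properly contained in $W$. Putting $0$
outside $W$ gives $r+p_W+0=r+q_W+0$.

Let $r_0$ consist of three summands of $r$, or of all if there are
fewer. For a new letter $y$,
\[
y+r_0+p_W\eq y+r_0+q_W.
\]
Indeed, if all of $W$ is on, then $r_0=r$. Otherwise $p_W$ and $q_W$
are off. Apply this identity to whichever side has a further summand
to serve as $y$. If neither has one, $p\eq q$ is bounded. Repeating
this step makes the two sides equal.

\step{Case 2: $E\ne D_2$ and $m=2n$.}
Multiplying $n+0=n$ by $n$ shows that $n^2\notin E$ would force
$E=D_2$. So all products lie in $E$. Every word is equal in $E$ to a
sum of one-letter words, so \eqref{A} holds by (T1). Each side of an
identity reduces to $Z$ plus multiples of letters $x$ for which
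$\omega x$ is not absorbed. Assign $n$ to such an $x$ and $0$
elsewhere. The value is not $1$, since otherwise $\omega x$ would be
absorbed, by monotonicity. So the value determines the coefficient of $x$.

\step{Case 3: $E\ne D_2$ and sums within a fibre lie in $E$.}
Let $X$ be the alphabet, and let $*$ be a symbol that is always on. We
give each word a set of \emph{triggers}, so that it is on exactly when
one of its triggers is. A letter is its own trigger. For
$E=M_2,L_2,R_2,N_2,T_2$, the triggers of a nonlinear word are
respectively its letters, its first letter, its last letter, none, and
all of $X\cup\{*\}$. The two sides of an identity have the same triggers.

Call a word $u$ \emph{live} under an assignment if $u+0\notin E$. The
value of $p+0$ is $0$ if no summand is on, is $u+0$ if only $u$ is on,
and is $1$ otherwise.

\step{Claim.} Let $u+p'$ be saturated, with $p'$ nonempty, and let
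$\supp v=\supp u$. There is a bounded nonempty subsum $c$ of $p'$ with
the following property. Whenever $v$ is live and $c$ is off, $p'$ can
be switched off by sending its triggers in $X\setminus\supp u$ to $0$.

For $E=M_2$, a trigger $x$ of $p'$ in $\supp u$ belongs to two
summands, which absorb $\omega x$. By saturation, the product of all
these letters is a summand of $p'$. Take it for $c$, or any summand if
there are no such letters. Otherwise, up to duality, $\omega(xy)$ does
not depend on $y$. So $x(y+z)\in E$. As $0,1,n\in A+A$, every
noninitial letter of a live word is $m$. Thus $v$ is live under at most
four assignments of its letters. For each of them, choose a summand of
$p'$ having a trigger in $\supp u\cup\{*\}$ that is on, if there is
one. This proves the claim.

\smallskip
We next prove \eqref{A}. Let $p$ be saturated, with at least two
summands. Modulo $E$, we may assume that $\omega w$ is some $\omega x$
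or is constant. Any two summands absorb the constant $0$. In the other
cases the identity says that $p=1$ whenever a certain
$x\in X\cup\{*\}$ is on. So $x$ is a trigger of $p$. If it belongs to
two summands, they absorb $\omega w$. If it belongs only to $u$, the
claim with $v=u$ shows that $u+c$ absorbs $\omega w$.

Now let $p\eq q$, not both single words, so that $p=p+0$. Call a
summand essential if under some assignment it is live and is the only
summand that is on. As before, each side reduces to $Z$ plus its
essential summands. An assignment witnessing that $u$ is essential in
$p$ singles out an essential $v$ in $q$. Applying $\omega$ to the
letters outside $u$, or outside $v$, shows that $\supp u=\supp v$.

The words $u,v$ also have the same triggers. For $M_2$ this is what we
just proved. For $L_2,R_2,N_2$, their trigger is the only trigger of
$p$ that is on. For $T_2$, each is nonlinear exactly when $*$ is a
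trigger of $p$. Distinct essential summands have distinct trigger sets,
so this pairing is a bijection.

Write $p=u+p'$ and $q=v+q'$. Then $p'$ and $q'$ have the same triggers.
Let $c$ serve in the claim for both $u$ and $v$. If $c$ is off and $u$
or $v$ is live, switch $p'$ and $q'$ off to obtain $u+0=v+0$. In all
other situations, $u+c=v+c$ follows from $\omega u=\omega v$. Thus
$u+c\eq v+c$, and the essential summands can be exchanged one at a time.
\end{proof}

\section{The fifth additive semilattice}\label{sec:fifth}
Let $A=\{a,b,c,\top\}$ be an ai-semiring with $a<\top$ and $c<b<\top$.

A \emph{test} is a principal order ideal $I$ of an ai-semiring. An
inequality $w\le p$ \emph{passes} it if every assignment that puts $p$
in $I$ also puts $w$ in $I$. The inequality holds in $A$ exactly when
it passes $\{a\}$, $\{c\}$ and $\{b,c\}$.

\subsection{Rectangular and quadratic tests}
An occurrence of a letter in a word has one of four \emph{positions}:
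sole, first, interior or last. A test is \emph{rectangular} if there is
a set for each position such that a word lies in $I$ exactly when every
occurrence has its value in the set for its position. All tests of
$M_2,L_2,R_2,N\up,P\up$ and $P\fl$ are rectangular.

\begin{lemma}\label{lem:rect}
Suppose that an inequality holds in $A$ exactly when it passes certain
rectangular tests and holds in all members of $\mathcal B$, where
$\mathcal B\subseteq\{D_2,N\dn,P\dn,M\dn\}$ or $\mathcal B=\{M\up\}$.
Then $A$ is FB.
\end{lemma}
\begin{proof}
The hypothesis makes $A$ medial. Let $w\le p$. In a rectangular test,
$p$ restricts each letter separately. The restriction on one letter is
already imposed by four summands, one for each position. If the
restrictions cannot be met, four summands show this too.

If $\mathcal B=\{M\up\}$, then $A$ satisfies
$xy_1y_2y_3z\eq xy_1y_2z+xy_1y_3z+xy_2y_3z$. So we may assume that $w$
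has length at most four. By the preceding remark, (T1) and
Lemma~\ref{lem:tame}, $w$ lies below a bounded subsum of $p$.

In the other case, use induction on $|\supp w|$. If two interior
letters $x,y$ each occur once in $w$, then $w\eq w^x+w^y$, where $w^x$
has $x$ squared. So assume there is at most one such letter. Then $w$
is tame in each member of $\mathcal B$, by (T1) or (T2). Choose a
bounded subsum $p_0$ with $w\le p_0$ in all of them.

Suppose that two letters $x,y$ of $w$ are neither ends of $w$ nor
letters of $p_0$. Let $w_1,w_2$ result from the substitutions
$x\mapsto y$ and $y\mapsto x$. Each $w_i\le p$ holds in $\mathcal B$
and passes the rectangular tests, so it is derivable by induction.
Moreover $w\le p_0+w_1+w_2$ is valid and bounded.

If there are no such $x,y$, all but boundedly many letters of $w$ occur
only in its interior and also occur in the interior of a word of $p_0$.
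Add the summands that restrict the other letters, and those that show a
test to be unsatisfiable. This gives a bounded subsum above $w$.
\end{proof}

\begin{lemma}\label{lem:quad}
Each of the following conditions implies that $A$ is FB.
\begin{enumerate}[label=(\roman*)]
\item Identically, $xyz$ equals $xz+yz$, $xy$ or $\top$. For each of
the three tests $I$ there are a test $J\ne A$, a position and an
element $f$ with the following property. In a word of length at most
two with value in $I$, the entry in that position can be replaced by
$f$ without leaving $I$, and entries in other positions lie in $J$.
\item Multiplication is commutative, and the tests $\{a\},\{c\}$ are
rectangular. The relation $xy\in\{b,c\}$ is the graph of a permutation
of $\{a,c\}$. For each test, a word of length $k\ge3$ lies in it
exactly when all its letters lie in a set depending only on $k$.
\end{enumerate}
\end{lemma}
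\begin{proof}
In (ii), a word of length at least three is the sum of its images under
$x\mapsto y$ and $y\mapsto x$, for any two of its letters. So in both
cases it suffices to derive $w\le p$ when all words have at most two
letters and $p$ is saturated. Fix a test $I$ and one of the boundedly
many assignments $\chi$ of $\supp w$ with $\chi(w)\notin I$. We need a
bounded subsum of $p$ that no extension of $\chi$ puts in $I$.

(i) A summand that is constantly $\top$ suffices. So we may work with
the summands of length at most two. Call a letter \emph{confined} if
some summand has it outside the special position. Extend $\chi$ by the
least element of $J$ on confined letters and by $f$ on the others. Some
summand $u$ then lies outside $I$. Take $u$, and one confining summand
for each confined letter of $u$. If an extension of $\chi$ put all these
in $I$, changing it to the chosen extension would keep $u$ in $I$. This
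is a contradiction.

(ii) Rectangular tests were discussed above, so let $I=\{b,c\}$. The
requirements consist of unary conditions and a graph on letters with
values in $\{a,c\}$. Its edges all require equality, or all require
inequality. Unsolvability is shown by the unary conditions at one
letter, or by one walk, possibly closed, with the unary conditions at
its ends. All three tests give $xt\le xy+yz+zt$. By saturation, the
walk can be shortened to length at most two without changing its parity.
\end{proof}

\subsection{The possible multiplications}
The semilattice has no nontrivial automorphism. So different tables are
nonisomorphic, and any bijective multiplication map is the identity.
The additive retractions onto three elements move one element $d$, by
\begin{equation}\label{eq:retr}
a\mapsto\top,\qquad c\mapsto b,\qquad b\mapsto c,\qquad\text{or}\qquad b\mapsto\top.
\end{equation}
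The image is a chain for the first and is flat for the others.

A multiplicative subgroup is an antichain, so it has order at most two.
The sum of its elements is a zero for it. Thus the \emph{group
elements} are those with $x^3=x$. By (K2) we may assume that not all
elements are group elements. There are three cases, according to how
the other elements meet the sets $eAe$, $eA$ and $Ae$, for $e^2=e$.

\begin{proposition}\label{prop:local}
Suppose that some $eAe$ contains a nongroup element. Then $A$ is FB or
is one of $26$ types. Each of these types has $S_7$ in its variety and
satisfies $x^3\eq x^4$. Each is medial, except for the monoid
\begin{equation}\label{eq:monoid}
c=1,\qquad bb=b,\qquad ab=a,\qquad aa=ba=\top\quad(\top\text{ a zero})
\end{equation}
and its dual.
\end{proposition}
\begin{proof}
Choose $B=eAe$ as small as possible, with nongroup element $s$.

\step{Suppose that $|B|=3$.}
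Then $B=\{e,s,o\}$ is multiplicatively $M$. Let $d$ be the fourth
element and $\pi(x)=exe$. Each of $ed,de$ is $d$ or $\pi(d)$, and they
are not both $d$. Up to duality there are two possibilities.
\begin{enumerate}[label=(\alph*)]
\item $ed=de=\pi(d)$. Then $xy=\pi(x)\pi(y)$, except that $d^2=d$ may
occur when $\pi(d)$ is idempotent.
\item $ed=d$ and $de=\pi(d)$. Then $xy=\pi(x)y$. Either $xd=x\pi(d)$
for both $x=s,o$, or $\pi(d)=o$ and $sd=od=d$.
\end{enumerate}
In both, $\pi$ is a homomorphism.

If $B$ is a chain, then $d=a$. In (a), the words of value $a$ are the
letter $a$ and, if $a^2=a$, its powers. In (b), they are the words
ending in $a$ whose earlier letters are all $e$, or are arbitrary if
$sa=a$. So the test $\{a\}$ is rectangular. The other two tests come
from $B$, and Lemma~\ref{lem:rect} applies.

If $B$ is flat, it is $S_7$. There are three retractions and two ways
to place $e,s$. So (a) gives six inflations. The variant $d^2=d$ is
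impossible for $b\mapsto\top$, since $bc\le bb$. For $\pi(d)=e$ it makes
$d$ an identity element, which gives two more tables. In (b), $od=d$
would mean $\top b=b<\top c$, which is impossible. The other option
gives six semirings: left multiplications are the identity or factor
through $\pi$, and $x\mapsto xd$ is additive because $d+s\pi(d)=\top$.
The two with $\pi(d)=e$ coincide. Including duals, we obtain
$8+2\cdot5=18$ medial types containing $S_7$.

\step{Suppose that $B=A$.}
The nonidentity elements form an ideal. We cannot have $e=\top$, since
$ac$ would lie below both $a$ and $c$. If $e=b$, then $c$ is an identity
on $\{a,c,\top\}$, contrary to minimality.

Let $e=a$. Then $x\top=x+xc=x+xb$, and dually. If $cc=\top$, all
products of nonidentity elements are $\top$, and
$\{a,c,\top\}\cong S_7$. Otherwise $cx=xc=cc$ for all $x\ne a$. If
$cc=c$, then $\top$ is an identity on $\{c,b,\top\}$, contrary to
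minimality. If $cc=b$, then $b$ is a zero and $\top^2=\top$. Identifying
$b$ with $\top$ then gives $S_7$. This makes two tables.

Let $e=c$. Then $b\top=\top b=\top^2=\top$ and $a\top=\top a=a+aa$. Also
$ab,ba\in\{a,\top\}$ and $bb\in\{b,\top\}$.
\begin{itemize}
\item If $aa=\top$, then $\{c,a,\top\}\cong S_7$. The choice $bb=\top$
forces $ab=ba=\top$. The choice $bb=b$ allows all four pairs $(ab,ba)$,
and minimality excludes $(a,a)$. This makes four tables, including
\eqref{eq:monoid} and its dual.
\item If $aa=b$, a nongroup element exists only when $a^3=\top$.
Identifying $b$ with $\top$ gives $S_7$.
\item If $aa=a$, then $a$ is a zero, and a nongroup element exists only
when $bb=\top$. In $A\times A$, the pairs $(c,c)$ and $(b,a)$ generate
three further pairs $(b,\top),(\top,a),(\top,\top)$. Identifying these
three gives $S_7$.
\end{itemize}
These eight monoid tables are associative and distributive, and all but
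two are commutative. The total is $18+8=26$.
\end{proof}

\begin{proposition}\label{prop:side}
Suppose that no $eAe$ contains a nongroup element, but some $eA$ or
$Ae$ does. Then $A$ is FB.
\end{proposition}
\begin{proof}
\emph{Suppose that $A$ has a one-sided identity}, say a left identity
$e$. Then $\pi(x)=xe$ is a homomorphism onto the monoid $C=Ae\ne A$, and
$xy=\pi(x)y$. The units of $C$ act bijectively on $A$, so they are
trivial. Another nontrivial subgroup, with its sum and $e$, would need
four elements. Hence $C$ is a band.

If $e$ is least in $C$, then $xy=x+y$ on $C$. So $xyz\eq xz+yz$ and
$y\le xy$. Lemma~\ref{lem:quad}(i) applies with $J=I$, the first
position and $f=e$. If $e$ is greatest in $C$, then every $x\in C$
fixes $a$ and $c$, hence $\top$, and $x=\pi(x\top)=e$. So we may assume
that $|C|=3$ and that $e$ is neither least nor greatest. Let $s$ be the
fourth element. Then $\pi(s)s=s^2\ne s$.

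If $C$ is a chain, then $e=b$, $s=a$, $ca=a$ and $\top a=\top$. It
follows that $c\top=\top c=\top$. The tests $\{a\}$ and $\{b,c\}$ are
rectangular. Given the second, the test $\{c\}$ amounts to validity in
the subsemiring $\{c,b\}\cong D_2$.

If $C=\{e,o,\top\}$ is flat, then $\top=e+o$ makes $o$ a zero of $C$.
So $\pi^{-1}(o)$ is the lower fibre of a homomorphism onto $D_2$. Also
$os=o$ and $\top s=s+o$. If $\pi(s)=\top$, then $s=b$, $o=a$ and $e=c$,
and the tests $\{c\},\{b,c\}$ are rectangular. Otherwise $\pi(s)=o$,
$\{s,o\}=\{b,c\}$ and $e=a$, and the test $\{a\}$ is rectangular. The
test $\{c\}$ is rectangular if $s=c$. If $s=b$, it comes from the
quotient $P\dn$ that identifies $a$ with $\top$. In all these cases
Lemma~\ref{lem:rect} applies.

\step{Suppose that $A$ has no one-sided identity.}
By duality let $s=es$ be a nongroup element, and put $o=se$. Then
$o\ne s$, and $o\ne e$ because $s^2\ne s$. So $B=eA=\{e,s,o\}$ and
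$eAe=\{e,o\}$. It follows that $B$ is multiplicatively $P$. Let $d$ be
the fourth element and $\pi(x)=ex$.

We claim that $sd=o$. Note that $sB=\{o\}$. If $sd=e$, then $s(ds)=s$
forces $ds=d$, whence $sd=s$, a contradiction. If $sd=s$, then $d^2=d$,
and dually $Ad=\{d,s,o\}$ is $P\op$. The retractions onto $eA$ and $Ad$
send $d$ and $e$ to the same element $ed$. By \eqref{eq:retr},
$\{d,e\}=\{a,b\}$. So $eA$ or $Ad$ is a chain whose middle element $b$
is idempotent. But its middle element must be $s$. This proves the claim.

Hence $\pi$ is a homomorphism. A word equals $d$ exactly when it begins
with $d$ and its later letters lie in $D=\{x:dx=d\}$. Two of the three
tests come from $B$. By Lemma~\ref{lem:rect}, it suffices to show that
the third is rectangular.

For $d=a$ or $d=c$ the third test is $\{d\}$, and we have just seen
this. Let $d=b$. If $D$ is empty, the test agrees on nonlinear words
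with the test $\{c\}$ of $B=P\fl$. If $x\in D$, then $cx\le b$ and
$cx\in B$. This gives $c=e$ and $\pi(x)=c$. For $\pi(b)=\top$ we get
$D=\{c\}$, and the test $\{b,c\}$ requires a first letter in $\{b,c\}$
followed by letters $c$. For $\pi(b)=c$ we get $bc=bb=b$, since
otherwise $b$ would be a left identity. The test $\{c\}$ then requires
a first letter $c$ followed by letters in $\{b,c\}$.
\end{proof}

\begin{proposition}\label{prop:nil}
If every $eA$ and $Ae$ consists of group elements, then $A$ is FB.
\end{proposition}
\begin{proof}
The group elements form an ideal $K\ne A$, and $A/K$ is nilpotent. If
$A$ is a medial inflation of a band, Lemma~\ref{lem:band} applies.
Indeed, for idempotents $u,v$ the sum $u+v$ is $u$, $v$ or $\top$, and
so it lies above $uv$. We exclude this case below.

\step{Case 1: $A=K\cup\{d\}$.}
Let $\lambda$ be left multiplication by $d$ on $K$. Then
$\lambda^6=\lambda^2$. If $\lambda^3\ne\lambda$, it has the form
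$k_1\mapsto k_2\mapsto k_3\mapsto k_3$. Right multiplications on $K$
commute with $\lambda$, so each is the identity or a power of
$\lambda$. Those by $k_1$ and $k_2$ are the identity, since
$k_i^3=k_i$. On $A$ they are two different retractions onto $K$. By
\eqref{eq:retr} and $ba\le b\top$, we get $d=b$ and
$(k_1,k_2,k_3)=(a,c,\top)$. So $K$ consists of left zeros, $xyz\eq xy$,
and $xa\le xy$. Lemma~\ref{lem:quad}(i) applies with the last position,
$f=a$, and $J=\{a\}$ or $\{b,c\}$.

If neither this nor its dual occurs, $A$ is an inflation of $K$ by
$\pi(x)=x^3$. The possibilities left for $K$ are $L$, $L\op$ and $G$.
Each has an identity $e$, so $\pi(x)=xe$ is a semiring retraction.

If $d=a$ or $d=c$, then $d+K\subseteq K$. So $p\equiv\pi p$ unless $p$
is a sum of letters, and the constant assignment $d$ distinguishes these
two situations. Hence $A$ is FB. If $d=b$, then $K=G\fl$. For
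$\pi(b)=\top$ use Lemma~\ref{lem:flat}.

For $\pi(b)=c$ we have $\pi p\le p$, so every valid $w\le p$ with $w$
nonlinear is derivable through $K$. Let $x\le p$, where the letter $x$
is not a summand. Then $\pi p$ never takes the value $c$, since
otherwise we could raise $x$ from $c$ to $b$ without changing $p$. Take
$v$ from Lemma~\ref{lem:avoid}. Then $x\le x^3+v\le p$ is derivable.

\step{Case 2: $|K|=2$.}
Up to duality $K$ has a right identity $e$, so $K=Ae$ is a subsemiring
and a band. The retraction $\pi(x)=xe$ is multiplicative. This is clear
if $K$ is a semilattice. If $K$ is a left-zero band, each $x$ acts on
$K$ as a constant, because some power of $x$ does.

If $A^2=K$, we are in the excluded case. So $A\setminus K=\{g,g^2\}$,
and one fibre of $\pi$ is $\{g,g^2,g^3\}$, a copy of $N$. The other
fibre is $\{a\}$ or $\{c\}$. In the first case the larger fibre is
$N\up$. The tests $\{c\},\{b,c\}$ are then rectangular and $\{a\}$ comes
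from $K$, so Lemma~\ref{lem:rect} applies. In the second case the larger
fibre is $N\fl$, and $c=cc\le bb$ forces $g=a$. Now
$a\top=b+ac\in K=\{c,\top\}$ gives $ac=\top$, and likewise $ca=\top$.
Lemma~\ref{lem:quad}(ii) applies with the identity permutation.

\step{Case 3: $K=\{o\}\ne A^2$.}
All products lie below $\top^2$, so $\top^2$ is $b$ or $\top$.

If $\top^2=b$, then $A^2=\{b,c\}$ and $A^3=\{o\}$. For $o=b$, the only
other product is $aa=c$, and all tests are rectangular. For $o=c$,
identifying $a$ with $\top$ gives $N\dn$, and the test $\{a\}$ is
rectangular. Lemma~\ref{lem:rect} applies to both.

Let $\top=o$, so that $xa+xc=ax+cx=\top$ for all $x$. Suppose that
$A^2=\{s,\top\}$. If $s=c$, only $aa$ differs from $\top$, and all tests
are rectangular. If $s=a$, the factors of $a$ lie in $\{b,c\}$, and
Lemma~\ref{lem:quad}(i) applies with the sole position, $J=\{b,c\}$ and
$f\in I$. If $s=b$, the relation $xy=b$ is a partial permutation of
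$\{a,c\}$. Use Lemma~\ref{lem:rect} if it has one pair, and
Lemma~\ref{lem:quad}(ii) if it has two.

Finally, let $A=\{g,g^2,g^3,\top\}$. Multiplying $c<b$ by $g$ shows that
$b=g^3$. Then $ga+gc=\top$ gives $c=g$ and $a=g^2$.
Lemma~\ref{lem:quad}(ii) applies with the transposition.
\end{proof}

\section{Nonfinite basis obstructions}\label{sec:neg}
\begin{proposition}\label{prop:nfb}
The semiring $S_7$ and the $26$ types of Proposition~\ref{prop:local} are NFB.
\end{proposition}
\begin{proof}
Let $A$ be one of them. A product in $A$ is unchanged by deleting
factors, provided that the first three and last three occurrences of
each value are kept. This follows from mediality and $x^3\eq x^4$. In
\eqref{eq:monoid}, the order of factors matters only through whether
some $b$ precedes a sole $a$, so it holds there too.

Fix $k\ge1$ and put $m=24k+1$. Take a letter $x_S$ for each
$S\subseteq\{1,\dots,m\}$ with $|S|\le k$. In a fixed order, form
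\[
w=\prod_Sx_S,\qquad u_i=\prod_{S\not\ni i}x_S\quad(1\le i\le m).
\]
Any $24$ letters occur together in some $u_i$. So under each assignment
some $u_i$ has the same value as $w$. Hence $A$ satisfies
\begin{equation}\label{eq:obstruction}
w\le u_1+\dots+u_m.
\end{equation}
Let $\mathcal U$ be the set of rearrangements of the words $u_i$. It
does not contain $w$.

We claim that a word $v$ lies in $\mathcal U$ if
$S_7\models v\le\sum_{i\in J}u_i$ with $|J|\le k$. Among these $u_i$,
the letter $y_j=x_{J\setminus\{j\}}$ occurs only in $u_j$. Given a
letter $x$, assign $s$ to $x$ and to those $y_i$, $i\in J$, for which
$u_i$ omits $x$. Assign $e$ elsewhere. Each $u_i$, $i\in J$, has value
$s$, so $v$ contains exactly one occurrence of the chosen letters.
Taking for $x$ one of the $y_i$ shows that $v$ contains just one of
them, say $y_j$, and contains it once. For general $x$ it now shows
that $x$ occurs as often in $v$ as in $u_j$. This proves the claim.

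Suppose that $A$ has a finite basis. Modulo the ai-semiring axioms, we
may take it to consist of inequalities $v\le q$ with $v$ a word. They
hold in $S_7$. A step of a deduction adds or removes words of
$\alpha\sigma(v)\beta$ in the presence of $\alpha\sigma(q)\beta$. Here
$\sigma$ is a substitution and $\alpha,\beta$ are possibly empty words.
One added word uses at most $|v|$ summands of each $\sigma(x)$.
Restricting $\sigma$ to those summands, or to one summand when $x$ is
not in $v$, shows that this word lies in $S_7$ below at most
$\sum_{u\in q}|v|^{|u|}$ words already present.

Choose $k$ at least as large as all these numbers. By the claim, a
deduction starting from $\sum u_i$ produces only words of $\mathcal U$.
So it cannot yield \eqref{eq:obstruction}.
\end{proof}

\begin{proposition}\label{prop:twelve}
There are twelve four-element semirings with $E\cong S_7$, and all are NFB.
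\end{proposition}
\begin{proof}
An identity $p\eq q$ of $E$ gives the identity $\omega p\eq\omega q$ of
$A$. So a finite basis of $A$, with $x+x\eq x$, would be a finite basis
of $S_7$.

Write $A=E\cup\{n\}$ and $\bar n=2n$. For $f\in E$ we have
$nf=\bar nf$, $fn=f\bar n$ and $n+f\in\{n,\bar n+f\}$. The set $F$ of
elements of $E$ absorbed by $n$ is empty or a principal ideal below
$\bar n$. For $\bar n=e,s,o$ this allows $2$, $2$ and $4$ choices, each
giving an associative addition. With $n^2=\bar n^2$, all eight are
semirings. The only alternative is $n^2=n$, which needs
$\bar n\in\{e,o\}$. Distributivity then says exactly that $f\in F$ if and
only if $\bar nf\in F$. This holds for both choices at $e$, and for
$F=\varnothing$ and $F=E$ at $o$. As $S_7$ has no nontrivial
automorphism, the $8+4$ semirings are pairwise nonisomorphic.
\end{proof}

\section{Completion of the classification}\label{sec:end}
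\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Section~\ref{sec:nonidem} and Proposition~\ref{prop:twelve} prove
Theorem~\ref{thm:structure}(i).
Propositions~\ref{prop:local}--\ref{prop:nil} and~\ref{prop:nfb} prove
part (ii). By (K3), the number of NFB ai-semirings is $9+1+6+3+26=45$.
By (K4), the numbers of FB types are $866-45=821$ and $1475-12=1463$.

It remains to specify the bases. Let $A$ be FB, with all its identities
derivable in $\nu$ letters, and put $\mu=4^{4^\nu}$. There are at most
$\mu$ term functions in $\nu$ letters. So among $\mu+1$ prefixes of a
word, or $\mu+1$ partial sums of a polynomial, two agree in $A$. Take
the semiring axioms and all valid identities in $\nu$ letters whose
sides have at most $\mu+1$ summands, each of length at most $\mu+1$.
This finite set shortens every polynomial in $\nu$ letters to one within
the same bounds. It is therefore a basis.

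The number $\nu$ can be read from the proofs. The largest use of
Lemma~\ref{lem:compress} is in Lemma~\ref{lem:band}, where $|Y|\le163$
and fewer than $k=2^{200}$ words occur. It suffices that $\nu$ be at
least $2k+4\cdot16^k$ and at least the number of letters in the bases
quoted in (K1)--(K3) for $A$, its multiplicative reduct and its retracts.
\end{proof}

\paragraph{\textbf{Further questions.}}
Our bound on $\nu$ is very wasteful, and the least uniform value remains
to be found. We have not tried to extend Section~\ref{sec:fifth} to the
other four semilattices. Doing so would remove the dependence on (K3).

\section*{AI Use Disclosure}
This paper was written by an AI system. Its arguments use no computation
beyond the cited results, and they have not been machine-checked.

\end{document}
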